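# A finite-order criterion for Drinfeld–Lau descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be defined over $\mathbb F_q$ and let $k\supset\mathbb F_q$ be algebraically closed. We give a necessary and sufficient condition for Frobenius-equivariant maps from $X_k$ to an algebraic stack $M$ to descend to $X$: certain automorphisms defined over finite fields must have finite order. We deduce that a quasi-separated $M$ satisfies descent for every $X$ if and only if the reduced identity components of its stabilizers are unipotent. We also deduce that vector bundles on a quasi-compact quasi-separated $X$ satisfy descent if and only if every global function on $X$ is algebraic over $\mathbb F_q$. These results strengthen the two main theorems of Di Proietto, Tonini and Zhang.

## 1. Introduction

Fix a finite field $\mathbb F_q$ and an algebraically closed field $k\supset\mathbb F_q$. All rings, stacks and unadorned products are over $\mathbb F_q$. Write $X_R=X\times\operatorname{Spec}R$ and $A_R=A\otimes R$. The endomorphism $\phi$ is the identity on the first factor and the $q$-Frobenius on $R$.

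*Algebraic stacks and spaces are always assumed quasi-separated*, in the sense of [St]. Their diagonals need not be separated. The *stabilizers* of a stack are the automorphism groups of its geometric points. They are group schemes of finite type [Ar2, Lemma 4.2].

A *source* is any category $X$ fibered in groupoids. It is *quasi-compact* if it has a representable fpqc covering $U\to X$ by an affine scheme. It is *qcqs* if this morphism can be chosen quasi-compact and quasi-separated. We write $\mathrm{QCoh}_f$ for the stack of finitely presented quasi-coherent sheaves and $\mathrm{Vect}$ for the stack of vector bundles.

Let $M$ be a stack. A *$\phi$-object over $R$* is a pair $(u,\sigma)$ with $u\in M(X_R)$ and $\sigma:\phi^*u\xrightarrow{\sim}u$. Let $M^\phi(X)$ be the category of $\phi$-objects over $k$. Pullback defines
$$\alpha=\alpha_{M,X}:M(X)\longrightarrow M^\phi(X).$$
An object *descends* if it lies in the essential image of $\alpha$.

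### Previous results

The classical theorem of Drinfeld and Lau says that $\alpha$ is an equivalence for coherent sheaves on a projective scheme; see [Laf], [Lau]. The most general results I know are those of Di Proietto, Tonini and Zhang [DTZ].

* **[DTZ, Theorem I].** Let $X$ be quasi-compact. Assume that (a) all Hom spaces in $\mathrm{QCoh}_f(X_k)$ are finite-dimensional, and (b) $\mathrm{QCoh}_f(X)$ generates $\mathrm{QCoh}(X)$. Then $\alpha$ is an equivalence for $\mathrm{QCoh}_f$ and for affine gerbes over fields. It is also one for quasi-compact algebraic $M$ with quasi-affine diagonal, provided $M$ is noetherian or $X_k$ has a noetherian fpqc atlas.
* **[DTZ, Theorem II], for algebraic $M$.** The functor $\alpha$ is fully faithful for every $X$. It is an equivalence if $M$ is Deligne–Mumford with separated diagonal.

Combining Theorem I with the Tannaka duality of Hall and Rydh [HR] also handles proper $X$ and noetherian $M$ with affine stabilizers. I do not claim that case as new. The sequel [Zh] to [DTZ] concerns finite étale covers of products.

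### New results

A $\phi$-object $(u,\sigma)$ over $\mathbb F_{q^d}$ has a *Frobenius*
$$\mathrm{Fr}=\sigma\circ\phi^*\sigma\circ\dots\circ(\phi^{d-1})^*\sigma\in\operatorname{Aut}(u).$$
A *model* of $\xi\in M^\phi(X)$ is a $\phi$-object over a finitely generated subalgebra $R\subset k$ whose base change is isomorphic to $\xi$. It has a Frobenius $\mathrm{Fr}_s$ at each closed point $s$ of $\operatorname{Spec}R$. Call the model *good* if every $\mathrm{Fr}_s$ has finite order. Call $\xi$ *periodic* if it has a good model.

**Theorem A (the criterion).** *Suppose that either*

* *$X$ is a quasi-compact algebraic stack and $M$ is an algebraic stack locally of finite type, or*
* *$X$ is a qcqs source and $M$ is $\mathrm{QCoh}_f$ or $\mathrm{Vect}$.*

*Then:*

1. *An object of $M^\phi(X)$ descends if and only if it is periodic.*
2. *The functor $\alpha_{M,X}$ is an equivalence if and only if every $\phi$-object over every finite extension of $\mathbb F_q$ has Frobenius of finite order. In particular, this property is independent of $k$.*

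**Theorem B (descent is generic).** *Let $M$ be an algebraic stack and $X$ a source. An object of $M^\phi(X)$ descends if and only if its restriction to every geometric point of $X$ descends. If $X$ is a scheme, it suffices to check the geometric generic points.*

**Theorem C (classification of targets).** *Let $M$ be an algebraic stack.*

1. *The functor $\alpha_{M,X}$ is an equivalence for every source $X$ if and only if $G^0_{\mathrm{red}}$ is unipotent for every stabilizer $G$ of $M$. If this condition fails and $M$ is locally of finite type, descent fails on a smooth affine curve.*
2. *If all stabilizers are affine, $\alpha_{M,X}$ is an equivalence for every proper algebraic stack $X$. If this condition fails and $M$ is locally of finite type, descent fails on a smooth projective curve.*

**Theorem D (classification of sources).**

1. *For a qcqs source $X$, the functor $\alpha_{\mathrm{Vect},X}$ is an equivalence if and only if every element of $\Gamma(X,\mathcal O_X)$ is algebraic over $\mathbb F_q$.*
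2. *For a qcqs source $X$, the functor $\alpha_{\mathrm{QCoh}_f,X}$ is an equivalence if and only if every endomorphism of every object of $\mathrm{QCoh}_f(X)$ is algebraic over $\mathbb F_q$.*
3. *Let $M$ be any algebraic stack with affine stabilizers. Then $\alpha_{M,X}$ is an equivalence in each of the following cases:*
   * *$X$ is a quasi-compact source and $\alpha_{\mathrm{QCoh}_f,X}$ is an equivalence;*
   * *$X$ is a qcqs normal integral scheme and $\Gamma(X,\mathcal O_X)$ is algebraic over $\mathbb F_q$.*

Theorem C(1) replaces the Deligne–Mumford hypothesis of [DTZ, Theorem II] by the exact condition. It covers all stacks with quasi-finite diagonal, and torsors under all finite or unipotent algebraic group schemes.

For qcqs sources, Theorem D(2) removes hypothesis (b) of [DTZ, Theorem I] and replaces (a) by the exact condition. Theorem D(3) removes the noetherian hypotheses of that theorem and weakens quasi-affine diagonal to affine stabilizers. Parts (1) and (3) also apply to sources for which (a) fails.

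Section 3 reduces descent to geometric points, and Section 4 proves the criterion at a geometric point. The pole estimate in Proposition 4.1 adapts an idea from the proofs of the Tate conjecture for $t$-motives by Taguchi and Tamagawa [Tag], [Tam].

For targets that are not locally of finite type, and only for those, we use Rydh's theorem [Ry]. It states that every quasi-compact algebraic stack is affine over one of finite type, and that its quasi-coherent sheaves are filtered colimits of finitely presented ones. For noetherian stacks the latter statement is [LMB, 15.4].

## 2. Preliminaries

### Semilinear algebra

A *$\tau$-space* is a $k$-vector space $V$ with a bijective $\phi$-semilinear map $\tau$. It is *trivial* if it is spanned by $V^\tau$. Throughout, "stable" means mapped onto itself.

**Lemma 2.1.** *The map $V^\tau\otimes k\to V$ is injective. If $V$ is trivial, then $\tau-1$ is surjective. Stable subspaces, quotients and extensions of trivial $\tau$-spaces are trivial.*

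*Proof.* Suppose there is a $k$-linear relation among $\mathbb F_q$-independent invariant vectors. Take a shortest one and normalize one coefficient to $1$. Applying $\tau-1$ shows that all coefficients lie in $\mathbb F_q$, a contradiction.

The second assertion holds because $c\mapsto c^q-c$ is surjective on $k$. It implies that invariant vectors lift in an extension with trivial kernel, so extensions are trivial. Quotients are clearly trivial. Finally, if $V$ is trivial and $W$ is stable, then $V\to V/W$ is the base change of $V^\tau\to(V/W)^\tau$. Hence its kernel is trivial. ∎

Thus $(A_k)^\phi=A$, stable ideals of $A_k$ are extended from $A$, and stable open subsets of $\operatorname{Spec}A_k$ come from $\operatorname{Spec}A$.

An object $(N,\sigma)$ of $\mathrm{QCoh}_f^\phi(A)$ is a $\tau$-space through the $A$-linear map $\tau(n)=\sigma(1\otimes n)$. It descends if and only if it is trivial. In that case its descent is $N^\tau$, which is finitely presented by faithful flatness.

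### Rigidity

The *fat points* of a noetherian ring $A$ are the Artinian rings $A_{\mathfrak p}/\mathfrak p^nA_{\mathfrak p}$, for $\mathfrak p$ prime and $n\ge1$. In the next lemma, $Y$ need not be noetherian and $I$ need not be separated.

**Lemma 2.2.** *Let $A$ be noetherian, $Y$ a flat $A$-scheme, and $I\to Y$ an algebraic space locally of finite presentation. Two sections of $I$ that agree over $Y\otimes_AC$ for every fat point $C$ are equal.*

*Proof.* The equalizer $E\to Y$ is a surjective monomorphism of schemes, locally of finite presentation. It suffices to prove that it is flat. We prove flatness over a point $y\in Y$ by induction on the height of its image in $\operatorname{Spec}A$. After localizing $A$, this image is the maximal ideal $\mathfrak m$.

Let $O$ be the henselization of $\mathcal O_{Y,y}$. The morphism $E\times_Y\operatorname{Spec}O\to\operatorname{Spec}O$ is separated and locally quasi-finite. So the point above the closed point has an open neighbourhood finite over $O$. A finite monomorphism is a closed immersion, so this neighbourhood is $\operatorname{Spec}O/J$ with $J$ finitely generated. We must show $J=0$.

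By hypothesis, $J\subset\mathfrak m^nO$ for every $n$. By induction, $J_{\mathfrak q}=0$ for every prime $\mathfrak q\supset J$ not containing $\mathfrak mO$. Put $\mathfrak a=\operatorname{Ann}_O J$. Then $V(\mathfrak a+J)\subset V(\mathfrak mO)$, so for some $r$
$$\mathfrak m^rO\subset\mathfrak a+J\subset\mathfrak a+\mathfrak m^{r+1}O.$$
Nakayama's lemma gives $\mathfrak m^rO\subset\mathfrak a$.

The ideal $\mathfrak t=\operatorname{Ann}_A(\mathfrak m^r)$ has finite length, so $\mathfrak t\cap\mathfrak m^n=0$ for large $n$. Since $O$ is flat over $A$, we get $J\subset\mathfrak tO\cap\mathfrak m^nO=0$. ∎

**Lemma 2.3.** *Let $C$ be an Artinian local ring and $C'$ a $C$-algebra with a $C$-automorphism $\phi$. Assume that $(C')^\phi=C$ and that every stable ideal of $C'$ is extended from $C$. Then every $\phi$-invariant map from $\operatorname{Spec}C'$ to an algebraic space factors through $\operatorname{Spec}C$.*

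*Proof.* Replace the target by the scheme-theoretic image. It contains a nonempty affine open subscheme [St, 06NH]. The preimage of this subscheme is a nonempty stable open set, so it is all of $\operatorname{Spec}C'$. For an affine target, the assertion follows from $(C')^\phi=C$. ∎

The next proposition is contained in [DTZ, Theorem II]. We include a short proof.

**Proposition 2.4.** *For an algebraic space $H$ and a ring $A$, we have $H(A)=H(A_k)^\phi$.*

*Proof.* Algebraic spaces are fpqc sheaves [St, 0APL], which gives injectivity.

Let $f\in H(A_k)$ be invariant. We may assume $H$ is quasi-compact, hence affine over an algebraic space $H_0$ of finite type [St, 07SU]. If the image of $f$ in $H_0(A_k)$ descends, then $f$ is an invariant point of the affine scheme $H\times_{H_0}\operatorname{Spec}A$, and so descends. Thus we may assume that $H$, and then also $A$, is of finite type.

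By Lemma 2.3, $f$ descends over every fat point of $A$. By Lemma 2.2, its two pullbacks to $A\otimes k\otimes k$ agree. Apply fpqc descent. ∎

**Corollary 2.5.** *Let $M$ be an algebraic stack or $\mathrm{QCoh}_f$.*

1. *The functor $\alpha$ is fully faithful. Whether $\xi\in M^\phi(X)$ descends can be tested on affine schemes $T\to X$, and fppf locally on $T$.*
2. *If $f:M\to M'$ is a representable morphism of algebraic stacks, then $\xi$ descends if and only if $f\xi$ does.*
3. *Suppose $M$ is locally of finite type or is $\mathrm{QCoh}_f$. If $\xi\in M^\phi(A)$ descends over a filtered colimit of $A$-algebras, it descends over one of them. In particular, descent over a field can be tested after any field extension.*

*Proof.* (1) The functor $\alpha$ is induced by a morphism of fppf stacks $M\to M^\phi$. This morphism is fully faithful: for algebraic $M$, apply Proposition 2.4 to the Isom spaces, and for modules take invariants. So $M$ is a full substack of $M^\phi$.

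(2) Let $T$ be affine and $f\xi\simeq\alpha(v)$ with $v\in M'(T)$. Then $\xi$ comes from an invariant $T_k$-point of the algebraic space $M\times_{M',v}T$. Apply Proposition 2.4.

(3) Both $M$ and $M^\phi$ commute with filtered colimits of rings. A field extension is a filtered union of finitely generated algebras, and these are fppf coverings. ∎

We will use the following reduction for algebraic $M$.

**(R)** If $T$ is affine, any $\xi\in M^\phi(T)$ factors through a quasi-compact open substack of $M$. This substack has an affine morphism $f$ to a stack of finite type. By Corollary 2.5(2), for every $T'\to T$, the object $\xi|_{T'}$ descends if and only if $(f\xi)|_{T'}$ does.

**Lemma 2.6.** *Let $M$ be an algebraic stack and $\xi\in M^\phi(A)$.*

1. *Let $U\to M$ be smooth with $U$ affine, and let $\mathfrak a\subset A$ be a nilpotent ideal. Every pair consisting of $w_0\in U(A/\mathfrak a)$ and an isomorphism $\alpha(w_0)\simeq\xi|_{A/\mathfrak a}$ lifts to such a pair over $A$.*
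2. *If $A$ is Artinian local and $\xi$ descends over its residue field, then $\xi$ descends.*

*Proof.* (1) We may assume $\mathfrak a^2=0$. Write $\xi=(u,\sigma)$ and put $Y=U\times_{M,u}\operatorname{Spec}A_k$. This space is smooth over $A_k$, and $\sigma$ lifts $\phi$ to $Y$. Since $U(A_k)^\phi=U(A)$, the pairs in question are the invariant sections of $Y$.

The sections lifting the given one form a nonempty torsor under
$$\operatorname{Hom}(w_0^*\Omega_{U/M},\mathfrak a)\otimes k,$$
compatibly with the action of $\phi$ on $k$. As $\phi-1$ is surjective on this group, the torsor has a fixed point.

(2) After a finite étale local extension of $A$, the descended point over the residue field lifts to some $U$. Apply (1) and Corollary 2.5(1). ∎

## 3. Descent can be tested on points

**Theorem 3.1.** *Let $M$ be an algebraic stack or $\mathrm{QCoh}_f$, and let $X$ be a source. If $\xi\in M^\phi(X)$ descends at every geometric point of $X$, then $\xi$ descends.*

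*Proof.* **Step 1: reduction to finite type.** By Corollary 2.5 and (R), we may assume that $X=\operatorname{Spec}A$, that $M$ is of finite type or is $\mathrm{QCoh}_f$, and that $\xi$ descends over every residue field of $A$.

Write $A$ as a filtered union of finitely generated subalgebras $A_i$, with $\xi$ coming from compatible objects $\xi_i\in M^\phi(A_i)$. Let $E_i$ be the set of primes of $A_i$ over whose residue field $\xi_i$ does not descend.

If $\mathfrak p\notin E_i$, then $\xi_i$ descends over a nonempty open subset of $\operatorname{Spec}A_i/\mathfrak p$. So $E_i$ is closed in the constructible topology, and hence compact Hausdorff. By Corollary 2.5(3), $\varprojlim E_i$ is empty. Therefore some $E_i$ is empty, and we may assume $A$ is of finite type.

**Step 2: modules.** Let $\xi$ be an $A_k$-module $N$. By noetherian induction, assume $N/aN$ is trivial for all $a\ne0$ in $A$.

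If $ab=0$ with $a,b\neq0$, apply Lemma 2.1 to the exact sequence
$$N/bN\xrightarrow{\,a\,}N\to N/aN\to0.$$
Otherwise we may assume $A$ is a domain. Since $A_k$ is noetherian, some $a\ne0$ kills the $A$-torsion of $N$. Then $N$ embeds in $N/aN\oplus(N\otimes_A\operatorname{Frac}A)$, so it is trivial.

From now on $M$ is algebraic.

**Step 3: reduction to complete local rings.** Suppose $\xi$ descends over the completed local ring at a closed point $x$. Then it descends over a finitely generated $A$-subalgebra of that ring. By Artin approximation [Ar1, Theorem 1.10], it descends over an étale neighbourhood of $x$.

So we may assume that $(A,\mathfrak m)$ is complete local noetherian with finite residue field. By Lemma 2.6(2), $\xi=(u,\sigma)$ descends over every fat point of $A$.

Choose a smooth affine atlas $U\to M$. After a finite étale local extension of $A$, the descent over $A/\mathfrak m$ lifts to $U$. Applying Lemma 2.6(1) repeatedly gives $w\in U(A)$ and compatible isomorphisms
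$$\theta_n:\alpha(w)|_{A/\mathfrak m^n}\xrightarrow{\sim}\xi|_{A/\mathfrak m^n}.$$

Let $I=\operatorname{Isom}(w_k,u)$. This is an algebraic space of finite presentation over $A_k$, and $\sigma$ lifts $\phi$ to it. It suffices to construct an invariant section of $I$.

**Step 4: the completion of $A_k$.** Put $B=\varprojlim(A/\mathfrak m^n)_k$. Then $B/\mathfrak m^nB=(A/\mathfrak m^n)_k$, and $B$ is a finite product of complete noetherian local rings with residue field $k$. Lifting points to an étale chart of $I$ shows that $I(B)=\varprojlim I(B/\mathfrak m^nB)$. So the $\theta_n$ define an invariant point $\hat s\in I(B)$.

We need three facts about $B$.

*(i) $B$ is flat over $A_k$.* For a finitely generated subfield $L\subset k$, the ring $A_L$ is noetherian and $B/\mathfrak m^nB$ is flat over $A_L/\mathfrak m^nA_L$. The local flatness criterion [Ma, Theorem 22.3] shows that $B$ is flat over $A_L$. Pass to the colimit over $L$.

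*(ii) $(B/\mathfrak aB)^\phi=A/\mathfrak a$ for each ideal $\mathfrak a\subset A$.* This holds modulo each $\mathfrak m^n$, and both quotient rings are complete.

*(iii) Every stable ideal $\mathfrak b\subset B$ is extended from $A$.* Its image modulo $\mathfrak m^n$ is $\mathfrak a_n\otimes k$ for an ideal $\mathfrak a_n\subset A/\mathfrak m^n$. The maps $\mathfrak a_{n+1}\to\mathfrak a_n$ are surjective. For $\mathfrak a=\varprojlim\mathfrak a_n$, the ideals $\mathfrak aB$ and $\mathfrak b$ therefore agree modulo every $\mathfrak m^n$. Ideals of $B$ are closed, so they are equal.

**Step 5: sections over fat points.** Let $C$ be any fat point of $A$, and put $C'=C\otimes_AB$. Localizing (ii) and (iii) shows that $C'$ satisfies the hypotheses of Lemma 2.3. Moreover $C_k\to C'$ is injective, since its kernel is a stable ideal meeting $C$ trivially.

Choose an isomorphism $\xi|_C\simeq\alpha(v)$. It identifies $I\otimes_AC$ equivariantly with $J_k$, where $J=\operatorname{Isom}_C(w|_C,v)$. The space $J$ is separated, because $C$ is Artinian local and the geometric fibre of $J$ is empty or isomorphic to a group scheme over a field.

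The point $\hat s$ gives an invariant $C$-morphism $\operatorname{Spec}C'\to J$. By Lemma 2.3, it factors through $\operatorname{Spec}C$. We obtain an invariant section $s_C\in I(C_k)$ that agrees with $\hat s$ over $C'$.

**Step 6: gluing.** Let $O=(1+\mathfrak mA_k)^{-1}A_k$. Every maximal ideal of $O$ contains $\mathfrak m$, so (i) shows that $O\to B$ is faithfully flat.

The ring $B\otimes_OB$ is flat over $A$. Over each fat point $C$, the two pullbacks of $\hat s$ to this ring agree, since both come from $s_C$. By Lemma 2.2 they are equal. Thus $\hat s$ descends to $O$. It then extends to a section $s$ over $V=\operatorname{Spec}A_k[1/f]$ for some $f\in1+\mathfrak mA_k$.

For each $C$, the sections $s$ and $s_C$ agree on $V\otimes_AC$. Indeed, they agree over $C'$, the map $C_k[1/f]\to C'$ is injective, and $J$ is separated. Since $s_C$ is invariant, every translate of $s$ by an integral power of $\phi$ also agrees with $s_C$ where both are defined.

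By Lemma 2.2, these translates glue to an invariant section over $\bigcup_{n\in\mathbb Z}\phi^n(V)$. This stable open set is the preimage of an open subset of $\operatorname{Spec}A$ containing the closed point. So it is all of $\operatorname{Spec}A_k$. ∎

## 4. Periodic objects over a field

Under the hypotheses of Theorem A, the functor $R\mapsto M(X_R)$ commutes with filtered colimits. This follows from the usual limit theorems by descent along an affine atlas of $X$.

For a group scheme $G$ of finite type over a field $F$, the same holds for the groupoid of $G$-torsors on $\operatorname{Spec}F_R$. We call its $\phi$-objects *$\phi$-torsors*, and define models and periodicity as before.

In both settings models exist, and any two models become isomorphic after enlarging $R$. Good models stay good under enlargement: if $s'$ lies over $s$, then $\mathrm{Fr}_{s'}$ is the pullback of $\mathrm{Fr}_s^{[\kappa(s'):\kappa(s)]}$. This gives:

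**(P)** Every model of a periodic object becomes good after enlarging $R$. In these settings, morphisms of stacks preserve periodicity, and faithful morphisms reflect it.

By localizing, we can always take $R$ smooth over $\mathbb F_q$.

**Proposition 4.1.** *For any field $F$, every periodic object $N$ of $\mathrm{QCoh}_f^\phi(F)$ descends.*

*Proof.* The only stable ideals of $F_k$ are $0$ and $F_k$. Applying this to the Fitting ideals shows that $N$ is projective of some constant rank $n$.

It suffices to show that $N^\tau\ne0$ when $n>0$. Indeed, a nonzero invariant vector has zero annihilator, so it spans a copy of $F_k$. The quotient has rank $n-1$. It is periodic, since it has a model that is a quotient of a good model. Induction and Lemma 2.1 then finish the proof.

Choose a good model over a smooth $R$. It comes from a projective $A_R$-module $N_0$ of rank $n$ with $\sigma:\phi^*N_0\simeq N_0$, where $A\subset F$ is a smooth finitely generated subalgebra. Each $\mathrm{Fr}_s$ still has finite order on $N_0\otimes_R\kappa(s)$, because this module is $A$-torsion-free.

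Fix a maximal ideal $\mathfrak m\subset A$. The completion $\hat A$ is a regular local ring with finite residue field. Let $K=\operatorname{Frac}R$, with separable closure $K^s\subset k$.

*The Galois representation.* Recall the following form of Lang's theorem [Ka, 4.1.1]. For a finite projective $R$-module $E$ with $\phi^*E\simeq E$, the functor $R'\mapsto(E\otimes_RR')^\tau$ is finite étale over $R$. If $R'$ is a separably closed field, then $(E\otimes_RR')^\tau\otimes R'=E\otimes_RR'$.

Apply this to the finite projective $R$-modules $N_0/\mathfrak m^jN_0$, and put
$$T_j=(N_0/\mathfrak m^jN_0\otimes_RK^s)^\tau.$$
By faithful flatness, $T_j$ is free of rank $n$ over $A/\mathfrak m^j$, and $T_{j+1}/\mathfrak m^jT_{j+1}=T_j$. So $T=\varprojlim T_j$ gives a continuous representation
$$\rho:\pi_1(\operatorname{Spec}R)\to\mathrm{GL}_n(\hat A).$$

Let $s$ be a closed point of degree $d$, and suppose $\mathrm{Fr}_s^e=1$. On the geometric fibre at $s$ we have $\tau^{de}=1\otimes\phi^{de}$. Hence the $e$-th power of the Galois Frobenius at $s$ acts trivially on every $T_j$.

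The elements of $\hat A$ algebraic over $\mathbb F_q$ form a field $\mathbb F'$. It embeds in $A/\mathfrak m$, so it is finite. The characteristic polynomial of a matrix of finite order has coefficients in $\mathbb F'$.

By Chebotarev's theorem [Se], the conjugates of powers of Frobenius elements are dense in $\pi_1(\operatorname{Spec}R)$. By continuity, every $\rho(\gamma)$ has characteristic polynomial with coefficients in $\mathbb F'$. If $\rho(\gamma)\equiv1\pmod{\mathfrak m}$, this polynomial must be $(t-1)^n$.

So an open subgroup acts by unipotent matrices. By Kolchin's theorem it fixes a nonzero vector of $T\otimes_{\hat A}\operatorname{Frac}\hat A$, hence a nonzero $v=(v_j)\in T$. There is therefore a finite extension $L\subset K^s$ of $K$ such that, for $E=N_0\otimes_RL$,
$$v_j\in(E/\mathfrak m^jE)^\tau\quad\text{for all }j.$$

*Bounding the poles of $v$.* Choose linear maps $i:E\to A_L^r$ and $\pi:A_L^r\to E$ with $\pi i=1$. Write the matrix $\Theta=\phi^*(i)\,\sigma^{-1}\pi$ as a finite sum $\sum_l\Theta_l\otimes c_l$, with $\Theta_l\in\mathrm{Mat}_r(A)$ and $c_l\in L^\times$. The vectors $y_j=i(v_j)$ satisfy
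$$\phi(y_j)=\Theta y_j.$$

Let $W_j\subset L$ be the finite set of elements $(\lambda\otimes1)(y_j)$, where $\lambda$ runs over the $\mathbb F_q$-linear forms on $(A/\mathfrak m^j)^r$. Applying $\lambda\otimes1$ to the last equation gives
$$z^q\in\sum_lc_lW_j\qquad\text{for all }z\in W_j.$$

Choose a normal projective variety $\bar S$ with function field $L$, and an effective Weil divisor $D$ with $\operatorname{div}(c_l)\ge-D$ for all $l$. Suppose $W_j\ne0$. For a prime divisor $Z$, put $\mu=\min_{z\in W_j}\operatorname{ord}_Z(z)$. Then $q\mu\ge\mu-\operatorname{ord}_ZD$, so $\mu\ge-\operatorname{ord}_ZD$. Thus every $W_j$ lies in the same finite-dimensional space $W=H^0(\bar S,\mathcal O(D))$.

It follows that the $y_j$ define an element $y\in\hat A^r\otimes W\subset(\hat A\otimes L)^r$. The element $\pi(y)\in\hat A\otimes_AE$ reduces to $v_j$ modulo $\mathfrak m^j$. The module $\hat A\otimes_AE$ is a summand of a free $\hat A$-module, so it is $\mathfrak m$-adically separated. Hence $\pi(y)$ is nonzero and $\tau$-invariant.

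Finally, $\tau-1$ is $A$-linear and $\hat A$ is flat over $A$, so
$$\hat A\otimes_AE^\tau=(\hat A\otimes_AE)^\tau\ne0.$$
Since $E$ embeds in $N$, we get $N^\tau\ne0$. ∎

**Proposition 4.2.** *Let $G$ be a group scheme of finite type over an algebraically closed field $F$. Every periodic $\phi$-torsor $P$ under $G$ on $\operatorname{Spec}F_k$ descends. Equivalently, it has an invariant section.*

*Proof.* We use the following reduction. Let $H\subset G$ be a closed normal subgroup, and suppose $P/H$ has an invariant section. Its preimage in $P$ is a $\phi$-torsor under $H$, which is periodic by (P). It then suffices to treat this $H$-torsor.

*Affine $G$.* Choose an embedding $G\subset\mathrm{GL}_{n,F}$. The associated vector bundle is periodic, so it descends by Proposition 4.1. Since $BG\to B\mathrm{GL}_n$ is representable, $P$ descends by Corollary 2.5(2).

*Abelian varieties.* Choose a good model over a smooth $R$, and put $Y=\operatorname{Spec}F_R$.

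By Weil's theorem, rational maps from smooth varieties to $G$ are morphisms. So the sheaf $G$ on $Y_{\text{ét}}$ is the direct image of its restriction to the generic points. By the Leray spectral sequence, $H^1(Y,G)$ embeds in a finite product of Galois cohomology groups, and is therefore torsion.

Thus a multiple $nP$, with $n\geq1$, has a good model consisting of the trivial torsor with $\sigma$ equal to translation by some $a\in G(F_R)$.

Fix a closed point $s\in\operatorname{Spec}R$, of degree $d$, and put
$$\Lambda=\ker\bigl(G(F_R)\to G(F_{\kappa(s)})\bigr).$$
Every connected component $Y_i$ of $Y$ meets the fibre over $s$. So $\Lambda$ embeds in $\prod_iG(F(Y_i))/G(F)$, which is finitely generated by the Lang–Néron theorem [LN].

A $\phi$-invariant element of $\Lambda\subset G(F_k)$ comes from $G(F)$ by Proposition 2.4, and is therefore zero. So $\phi-1$ is injective on $\Lambda$, and its cokernel is finite.

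The element $b=\sum_{i=0}^{d-1}\phi^i(a)$ restricts to $\mathrm{Fr}_s$. Hence a positive multiple of $b$ lies in $\Lambda$, and a further multiple lies in $(\phi-1)\Lambda$. Also $b\equiv da$ modulo $(\phi-1)G(F_R)$. So $ea\in(\phi-1)G(F_R)$ for some $e\ge1$.

This says that $enP=P/G[en]$ has an invariant section. The group scheme $G[en]$ is finite, so the affine case applies.

*General $G$.* The affine case applied to $G/G^0$ reduces us to connected $G$. By Chevalley's theorem [BLR, 9.2, Theorem 1], $G$ then has an affine normal subgroup $H$ such that $G/H$ is an abelian variety. Apply the second case to $G/H$ and then the first to $H$. ∎

**Lemma 4.3.** *Let $M$ be an algebraic stack, $F$ an algebraically closed field, and $\xi=(u,\sigma)\in M^\phi(F)$. There is a point $m\in M(F)$, with stabilizer $G$, such that $j:BG\to M$ is quasi-affine and $\xi\simeq jP$ for a $\phi$-torsor $P$ under $G$.*

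*Proof.* Let $Z\subset M$ be the reduced closure of the image of $u$. Since $F_k$ is reduced, $\xi$ factors through $Z$. A reduced algebraic stack with quasi-compact inertia has a dense open substack that is a gerbe [St, 06RC]. Let $Z'\subset Z$ be such a substack, a gerbe over $V$.

The space $V$ is quasi-separated. Indeed, for affine schemes $T_1,T_2$ over $Z'$, the quasi-compact space $T_1\times_{Z'}T_2$ surjects onto $T_1\times_VT_2$. After shrinking, we may therefore assume that $V$ is a nonempty affine scheme. Then $Z'$ is quasi-compact.

The open set $u^{-1}(Z')$ is nonempty and stable, so $\xi$ factors through $Z'$. The resulting invariant map $\operatorname{Spec}F_k\to V$ factors through $\operatorname{Spec}F$. So $\xi$ lifts to the gerbe $Z'\times_V\operatorname{Spec}F$.

As $F$ is algebraically closed, this gerbe has an $F$-point $m$ and equals $BG$. Its map to $M$ is an affine morphism followed by a quasi-compact immersion. ∎

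## 5. Proofs of the main theorems

### Proof of Theorem A

(1) A descended object has a model over $\mathbb F_q$ with $\mathrm{Fr}=1$, so it is periodic.

Conversely, let $\xi$ be periodic. By Theorem 3.1 we may assume that $X$ is a geometric point. For sheaves, apply Proposition 4.1; local freeness descends along $X_k\to X$. For algebraic $M$, write $\xi=jP$ as in Lemma 4.3. Then $P$ is periodic by (P), and it descends by Proposition 4.2.

(2) If the stated condition holds, every model is good. So $\alpha$ is essentially surjective by (1), and it is fully faithful by Corollary 2.5.

Conversely, suppose $\alpha$ is an equivalence, and let $\eta$ be a $\phi$-object over a finite field $\mathbb F\subset k$. Its base change to $k$ descends, so it is periodic. By (P), $\eta$ becomes good over some $R\supset\mathbb F$. At a closed point $s$ of $\operatorname{Spec}R$, a power of the Frobenius of $\eta$ then becomes trivial after the faithfully flat extension $\mathbb F\subset\kappa(s)$. So this Frobenius has finite order. ∎

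### Proof of Theorem B

The first assertion is Theorem 3.1. For the second, let $x$ be a specialization of a generic point $\eta$ of $X$. Choose a valuation ring $V$ with algebraically closed fraction field $K$, and a map $\operatorname{Spec}V\to X$ sending the generic and closed points to $\eta$ and $x$. It suffices to show that $\xi|_V$ descends. By (R), we may assume $M$ is of finite type.

We claim that $\ker(G(V)\to G(K))$ is finite for every group algebraic space $G$ of finite type over $V$. Choose an étale surjection $W\to G$ with $W$ affine. Since $V$ is strictly henselian, every element of $G(V)$ lifts to $W(V)$. The map $W(V)\to W(K)$ is injective. The fibre of $W\to G$ over $1\in G(K)$ is quasi-compact and étale over $K$, hence finite. This proves the claim.

Since $\xi|_K$ descends, (P) gives a model of $\xi|_V$ whose restriction to $K$ is good. For each closed point $s$, the ring $V\otimes\kappa(s)$ is a finite product of copies of $V$. Apply the claim to the automorphism group on each factor. It shows that $\mathrm{Fr}_s$ has finite order over $V$ as well. So $\xi|_V$ descends by Theorem A. ∎

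### Proof of Theorem D

(1) and (2). An automorphism that is algebraic over $\mathbb F_q$ generates a finite ring, so it has finite order.

For a finite field $\mathbb F$, pushforward along $X_{\mathbb F}\to X$ is faithful and preserves finite presentation and local freeness. So we may regard each Frobenius as an automorphism of a sheaf on $X$. In (2), it is algebraic by hypothesis. In (1), it is integral over $\Gamma(X,\mathcal O_X)$ by Cayley–Hamilton, and hence algebraic. Theorem A gives sufficiency.

For necessity, let $f$ be an endomorphism of $\mathcal F\in\mathrm{QCoh}_f(X)$, with $\mathcal F=\mathcal O_X$ in (1). The automorphism
$$g=\begin{pmatrix}f&1\\1&0\end{pmatrix}$$
makes $\mathcal F\oplus\mathcal F$ a $\phi$-object over $\mathbb F_q$ with Frobenius $g$. By Theorem A, $g^n=1$ for some $n\ge1$. The upper left entry of $g^n$ is a monic polynomial of degree $n$ in $f$. So $f$ is algebraic.

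(3) Let $\xi\in M^\phi(X)$. As $X$ is quasi-compact, we may assume $M$ is quasi-compact. We first prove the following claim.

> For each geometric point $x$ of $X$, there is $\mathcal F\in\mathrm{QCoh}_f(M)$ such that $\xi|_x$ descends if $(\xi^*\mathcal F)|_x$ does.

Write $\xi|_x=jP$ as in Lemma 4.3. The group $G$ is affine, so it has a faithful finite-dimensional representation $E$. Since $j$ is quasi-affine, $j^*j_*E\to E$ is surjective. Writing $j_*E$ as a filtered colimit of finitely presented sheaves, we find $\mathcal F\in\mathrm{QCoh}_f(M)$ with a surjection $j^*\mathcal F\to E$.

If $(\xi^*\mathcal F)|_x$ descends, so does its quotient $P\times^GE$, by Lemma 2.1. Then $P$ descends by Corollary 2.5(2). This proves the claim.

In the first case of (3), every $\xi^*\mathcal F$ descends. So $\xi$ descends by the claim and Theorem 3.1.

In the second case, apply the claim at a geometric point above the generic point $\eta$, and choose a model of $\xi^*\mathcal F$. As above, regard $g=\mathrm{Fr}_s$ as an automorphism of a finitely presented sheaf on $X$.

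On each nonempty affine open $U$, the endomorphism $g$ is integral over $\mathcal O_X(U)$. So the eigenvalues of $g_\eta$ are integral over $\mathcal O_X(U)$. By normality, the coefficients of the characteristic polynomial of $g_\eta$ lie in every $\mathcal O_X(U)$, hence in $\Gamma(X,\mathcal O_X)$. Thus $g_\eta$ is algebraic over $\mathbb F_q$ and has finite order.

By Proposition 4.1, $\xi^*\mathcal F$ descends at $\eta$. The claim and Theorem B show that $\xi$ descends. ∎

### Proof of Theorem C

*Sufficiency in (1).* By Theorem 3.1 and Lemma 4.3, it suffices to treat a $\phi$-torsor under a stabilizer $G$ over an algebraically closed field $F$. In positive characteristic, unipotence of $G^0_{\mathrm{red}}$ implies that $G(F)$ is a torsion group.

For a closed point $s$ of degree $d$ in the base of any model, we have $F\otimes\kappa(s)\simeq F^d$. So $\mathrm{Fr}_s$ lies in a group isomorphic to $G(F)^d$. Every model is therefore good, and Proposition 4.2 applies.

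*Sufficiency in (2).* Coherent sheaves on a proper algebraic stack have finite-dimensional endomorphism algebras [Ol]. Apply Theorem D(2) and D(3).

*Necessity in (1).* Let $m\in M(F)$ have a stabilizer $G$ with $G^0_{\mathrm{red}}$ not unipotent. If $G$ is affine, it contains $\mathbb G_m$. Otherwise $G^0$ has a nonzero abelian variety as a quotient. In both cases we have a closed subgroup $H\subset G$ and a surjective homomorphism $H\to Q$, where $Q$ is $\mathbb G_m$ or a nonzero abelian variety.

The generic point of $Q$ has infinite order. After enlarging $F$, we can therefore find $g\in G(F)$ of infinite order. Let $P$ be the trivial $G$-torsor with $\sigma=g$. It has a model over $\mathbb F_q$ with Frobenius $g$, and this model never becomes good. By (P), $P$ is not periodic, so it does not descend. By Corollary 2.5(2), neither does its image in $M^\phi(F)$.

*Counterexamples on curves.* Now suppose $M$ is locally of finite type. The data $m$, $H\subset G$ and $H\to Q$ spread out over a finitely generated subalgebra of $F$. Specializing at a closed point, we may assume they are defined over a finite field.

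After a finite extension of that field, there is a smooth connected affine curve $X$ and a morphism $g:X\to H$ whose composite with $H\to Q$ is nonconstant. Since each $Q[n]$ is finite, $g$ has infinite order. Thus $(m|_X,g)$ is a $\phi$-object over $\mathbb F_q$ with Frobenius of infinite order. By Theorem A, $\alpha_{M,X}$ is not an equivalence. This completes (1).

If the original stabilizer was not affine, then $Q$ is an abelian variety, so the specialized stabilizer is not affine either. Over a finite field, a non-affine group scheme of finite type contains a nonzero abelian variety. This is a theorem of Arima; see [Br, Proposition 2.2], applied to the largest anti-affine subgroup. We can therefore take $g$ to be a nonconstant map from a smooth connected projective curve to this abelian variety. The same argument completes (2). ∎
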